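\documentclass[12pt,a4paper,twoside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage[margin=3cm,heightrounded=true,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sU}{\mathscr U}
\newcommand{\sX}{\mathscr X}
\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\su}{\subseteq}
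\newcommand{\ot}{\otimes}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}
\title[Algebraic absorption and the Serre--Swan theorem]{Algebraic absorption of Hilbert $C^*$-modules and the Serre--Swan theorem for infinitely generated projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L08, 16D40; 46L87, 46J05, 32Q56}
\keywords{Hilbert $C^*$-modules, projective modules, Serre--Swan theorem, density theorem, Oka principle, Gra\ss mann connections.}

\begin{abstract}
By the Kasparov absorption theorem, countably generated Hilbert $C^*$-modules resemble projective modules. We prove that the two classification problems coincide: over any $C^*$-algebra, completion is a bijection between the isomorphism classes of countably generated projective modules and those of countably generated Hilbert $C^*$-modules. This was known in stable rank one. We determine exactly which dense inverse closed subalgebras may replace the $C^*$-algebra; the domain of a closed $*$-derivation is one of them. It follows that the projection in the absorption theorem can always be chosen with differentiable entries, finitely many in each row and column. We also show that projective modules of any size are determined by their base change along a dense inverse closed inclusion into a Banach algebra, and along the Gelfand transform of a commutative Banach algebra. In particular, every projective module over $H^\infty$ is free.
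\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Countably generated Hilbert $C^*$-modules are commonly presented as the analytic counterpart of projective modules. The reason is the absorption theorem of Kasparov, which realizes each of them as the range of a projection on the standard module $H_A$, \cite{Kas80}. For the purposes of noncommutative geometry one would like to differentiate this projection. Kaad showed how to do so after inserting a compact weight, provided that the module has generators with differentiable inner products, and he obtained in this way a connection with values in a completed tensor product, \cite{Kaa17}.

For finitely generated modules no weights, hypotheses or completions are needed, because algebra and analysis describe the same objects. Three classical theorems express this:
\begin{enumerate}
\item A finitely generated projective module over a unital $C^*$-algebra has an essentially unique structure of a Hilbert $C^*$-module, \cite{Kap68}. In the commutative case these modules are the vector bundles, \cite{Swa62}.
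\item A dense inverse closed subalgebra of a Banach algebra has no more finitely generated projective modules than the Banach algebra, and it has the same ones if it is closed under holomorphic functional calculus. This is the density theorem of Karoubi and Swan, see \cite{Swa77}.
\item A finitely generated projective module over a commutative Banach algebra is determined by the associated vector bundle on the spectrum. This is the Oka principle of Novodvorskii and Taylor, \cite{Nov67,Tay76}.
\end{enumerate}

Our aim is to prove versions of all three theorems for modules which are not finitely generated. The classical proofs do not apply. An infinitely generated projective module is the range of a column finite idempotent matrix which need not be bounded, and an isomorphism between two such modules need not be bounded either. Moreover, the ring of column finite matrices has no functional calculus, and even small perturbations of its unit may fail to be invertible.
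\medskip

To state the first result, let $A$ be a unital $C^*$-algebra and let $\sA \su A$ be a dense subalgebra which contains the unit and is \emph{inverse closed}: an element of $\sA$ which is invertible in $A$ is invertible in $\sA$. A countably generated projective $\sA$-module $P$ can be realized as a direct summand of the free module $\sA^{(\infty)}$ of finite sequences. We write $\ov P$ for its closure in $H_A$.

\begin{dfn}\label{d:zero}
The subalgebra $\sA$ has \emph{enough zero divisors} if, for all $k \in \nn$, every pair $x,y \in M_k(A)$ with $xy = 0$ is a limit of pairs $x',y' \in M_k(\sA)$ with $x'y' = 0$.
\end{dfn}

\begin{thm}[Serre--Swan]\label{t:main}
Let $P$ and $Q$ be countably generated projective $\sA$-modules.
\begin{enumerate}
\item $P$ and $Q$ are isomorphic if and only if $\ov P$ and $\ov Q$ are unitarily isomorphic.
\item Every countably generated Hilbert $C^*$-module over $A$ is unitarily isomorphic to some $\ov P$ if and only if $\sA$ has enough zero divisors.
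\item If $\sA$ has enough zero divisors, then $P$ is isomorphic to a pure submodule of $Q$ if and only if $\ov P$ is unitarily isomorphic to a closed submodule of $\ov Q$.
\end{enumerate}
\end{thm}

The correspondence extends to modules with uncountably many generators and to non-unital algebras. Let us call a dense unital $*$-subalgebra $\sA \su A$ \emph{smooth} if $f(h) \in M_k(\sA)$ for all selfadjoint $h \in M_k(\sA)$ and all $f \in C^\infty(\rr)$. Examples are $A$ itself, the smooth functions on a closed manifold and the domain of a closed $*$-derivation, see \cite{BlCu91}. Smooth subalgebras are inverse closed and have enough zero divisors. Thus, for a closed manifold $M$, the countably generated projective $C^\infty(M)$-modules are classified by the separable continuous fields of Hilbert spaces over $M$.

The closest earlier results concern the Cuntz semigroup, which classifies countably generated Hilbert $C^*$-modules up to a relation weaker than isomorphism, \cite{CEI08}. Antoine, Ara, Bosa, Perera and Vilalta introduced the analogous relation for projective modules, considered the closure $P \mapsto \ov P$ modulo these relations, and proved that the analytic semigroup is a retract of the algebraic one, \cite{AABPV25}. Quingles has recently shown that the two semigroups agree, \cite[Theorem 4.3]{Qui26}. In stable rank one both relations reduce to isomorphism, by \cite{CEI08} and \cite{APQ26}, and he thereby obtained Theorem \ref{t:main} when $\sA = A$ has stable rank one, \cite[Corollary 6.5]{Qui26}. In general the Cuntz semigroup does not determine isomorphism classes, not even over a commutative $C^*$-algebra with two-dimensional spectrum, see \cite{BrCi09,RoTi11}. Our proof makes no use of it.
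\medskip

A first consequence is that the absorption theorem holds at the algebraic level. Below, $A$ may be non-unital and $\sA^+$ denotes the unitalization.

\begin{thm}[Algebraic absorption]\label{t:abs}
Let $X$ be a countably generated Hilbert $C^*$-module over a $C^*$-algebra $A$, and let $\sA \su A$ be a $*$-subalgebra such that $\sA^+ \su A^+$ is smooth. Then there is an adjointable isometry $W : X \to H_A$ such that the matrix of the projection $WW^*$ has entries in $\sA$ and has only finitely many non-zero entries in each row and each column.
\end{thm}

This implies the differentiable absorption theorem of \cite{Kaa17} without any assumption on generators. It also shows that every countably generated Hilbert $C^*$-module has a dense projective submodule carrying a Hermitian connection in the algebraic sense of \cite{Con85,CuQu95}.
\medskip

The remaining two theorems do not involve inner products, and they place no restriction on the number of generators.

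\begin{thm}[Density]\label{t:denint}
Let $\sA$ be a dense inverse closed unital subalgebra of a unital Banach algebra $A$. Two projective $\sA$-modules $P$ and $Q$ are isomorphic if and only if $P \ot_{\sA} A$ and $Q \ot_{\sA} A$ are isomorphic.
\end{thm}

We prove this for homomorphisms into topological rings. In that form it also contains the theorem of P\v r\'ihoda that projective modules are determined by their quotients modulo the Jacobson radical, \cite{Pri07}.

\begin{thm}[Oka principle]\label{t:oka}
Let $B$ be a commutative unital complex Banach algebra with spectrum $\Omega$. Two projective $B$-modules $P$ and $Q$ are isomorphic if and only if $P \ot_B C(\Omega)$ and $Q \ot_B C(\Omega)$ are isomorphic.
\end{thm}

Bass proved that a projective module over a commutative Noetherian domain is either finitely generated or free, \cite{Bas63}. We deduce the same alternative for every commutative Banach algebra which is a domain and has finite dimensional spectrum. For instance, all projective modules over $H^\infty$ and over the polydisc algebras are free. Base change in Theorems \ref{t:denint} and \ref{t:oka} need not be surjective on isomorphism classes, and apart from Theorem \ref{t:main}(2) we do not determine its range.
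\medskip

The paper is organized in the following way.

In Section \ref{s:pure} we replace infinite idempotents by finite matrices which act as local units, and we formulate a back-and-forth lemma. All isomorphisms in the later sections are built by fixing their values on finitely many vectors at a time. Functional calculus is then only needed for finite matrices, and no bounds have to be carried from one step to the next.

In Section \ref{s:herm} we show that a countably generated projective module over a $*$-ring with square roots has a locally finite frame and an essentially unique inner product.

In Section \ref{s:den} we prove Theorem \ref{t:denint}, together with a variant which applies to closures in $H_A$.

In Section \ref{s:swan} we move a closed submodule of $H_A$ onto the closure of a projective module, and we complete the proof of Theorem \ref{t:main}.

In Section \ref{s:oka} we prove Theorem \ref{t:oka}. The analytic input is Forstneri\v c's Oka principle for stratified fibre bundles.

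In Section \ref{s:app} we derive Theorem \ref{t:abs} and give applications to connections, to non-compact manifolds and to real rank zero.

\section{Pure submodules}\label{s:pure}
\emph{In this section $R$ is any unital ring. Here and later, modules are right modules and ring homomorphisms preserve units.}

Let $R^{(\infty)}$ be the free module of columns $(a_n)_{n \in \nn}$ with finitely many non-zero entries, and let $M_\infty(R) = \bigcup_k M_k(R)$ be the ring of infinite matrices with finitely many non-zero entries. We write $1$ for the infinite identity matrix and $1_k$ for the unit of $M_k(R)$.

For a submodule $P \su R^{(\infty)}$ and a matrix $e \in M_\infty(R)$ we put
\[
\begin{split}
I(P) & := \{ w \in M_\infty(R) \mid \text{all columns of } w \text{ lie in } P \}, \\
\Fix(e) & := \{ \xi \in R^{(\infty)} \mid e \xi = \xi \}.
\end{split}
\]
The following observations will be used without comment. The set $I(P)$ is stable under right multiplication by $M_\infty(R) + R \cdot 1$, and $\Fix(e) \su P$ for $e \in I(P)$. If $w \in I(P)$ and $1 + w$ is invertible in $1 + M_\infty(R)$, then the inverse $1 - w(1+w)^{-1}$ lies in $1 + I(P)$, so that $1 + w$ restricts to an automorphism of $P$. Finally, a homomorphism $T : P \to Q$ can be applied to the columns of $w \in I(P)$. The result is a matrix $Tw \in I(Q)$ with $(Tw)\xi = T(w\xi)$ for all $\xi \in R^{(\infty)}$.

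\begin{dfn}
A submodule $P \su R^{(\infty)}$ is \emph{pure} if each finite subset of $P$ is contained in $\Fix(e)$ for some $e \in I(P)$.
\end{dfn}

This agrees with the usual notion of purity, see \cite[\S 4]{Lam99}. In particular, a submodule of a pure submodule $Q$ is pure in $Q$ if and only if it is pure in $R^{(\infty)}$. The description of projective modules by such local units is well known, see \cite{Whi80,AABPV25}. We include the proof.

\begin{lemma}\label{l:pure}
A module is countably generated and projective if and only if it is isomorphic to a countably generated pure submodule of $R^{(\infty)}$.

If $P \su R^{(\infty)}$ is pure and $\phi : R \to S$ is a ring homomorphism, then the $S$-span $P_S \su S^{(\infty)}$ of $\phi(P)$ is pure, and the natural map $P \ot_R S \to P_S$ is an isomorphism.
\end{lemma}
\begin{proof}
Suppose that $P$ is the range of a column finite idempotent. The first $k$ columns of this idempotent form an element of $I(P)$ which fixes $P \cap R^k$. Thus direct summands of $R^{(\infty)}$ are pure.

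Conversely, let $P$ be pure with generators $\xi_1,\xi_2,\ldots$. Put $e_0 := 0$ and choose $e_n \in I(P)$ fixing $\xi_1,\ldots,\xi_n$ and the columns of $e_1,\ldots,e_{n-1}$. Then $\xi \mapsto \big( (e_n - e_{n-1})\xi \big)_{n}$ maps $P$ into the free module $\bigoplus_n R^{(\infty)}$ and has the left inverse $(\eta_n) \mapsto \sum_n e_{n+1}\eta_n$. Hence $P$ is projective.

Let now $e \in I(P)$ fix $\xi_1,\ldots,\xi_n \in P$. Then $\phi(e) \in I(P_S)$ fixes every vector $v = \sum_i \phi(\xi_i)s_i$, so $P_S$ is pure. If $\eta_j$ denotes the $j$th column of $e$, then $\sum_i \xi_i \ot s_i = \sum_j \eta_j \ot v_j$. This tensor vanishes when $v = 0$, which proves the last claim.
\end{proof}

The next lemma isolates a back-and-forth argument of the kind used by P\v r\'ihoda in \cite{Pri07}.

\begin{lemma}\label{l:baf}
Let $P,Q \su R^{(\infty)}$ be countably generated submodules, and let $\sG \su I(P) \times I(Q)$ and $\sG' \su I(Q) \times I(P)$ be non-empty sets. Suppose that for each $(e,f) \in \sG$ and each finite set $N \su Q$ there is a pair $(e',g) \in \sG'$ with
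\[
N \su \Fix(e') \quad \text{and} \quad gf\xi = \xi \ \text{ for all } \xi \in \Fix(e).
\]
Suppose also that the same holds with $(P,\sG)$ and $(Q,\sG')$ interchanged. Then $P \cong Q$.
\end{lemma}
\begin{proof}
Let $\{\xi_n\}$ and $\{\eta_n\}$ generate $P$ and $Q$. Start with any $(e_1,f_1) \in \sG$ and with $M_1 := \emptyset$. Given $(e_n,f_n) \in \sG$ and a finite set $M_n \su \Fix(e_n)$, apply the first assumption to $N_n := f_n M_n \cup \{\eta_n\}$ to obtain $(e_n',g_n) \in \sG'$. Then apply the second one to $M_{n+1} := g_n N_n \cup \{\xi_n\}$ to obtain $(e_{n+1},f_{n+1}) \in \sG$.

We have $g_nf_n = 1$ on $M_n$ and $f_{n+1}g_n = 1$ on $N_n$. It follows that both sequences of sets increase, that $f_{n+1} = f_{n+1}g_nf_n = f_n$ on $M_n$, and that $g_{n+1} = g_{n+1}f_{n+1}g_n = g_n$ on $N_n$. The sequences $\{f_n\xi\}$ and $\{g_n\eta\}$ are therefore eventually constant for all $\xi \in P$ and $\eta \in Q$. Their limits define mutually inverse homomorphisms.
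\end{proof}

By a theorem of Kaplansky, every projective module is a direct sum of countably generated ones, \cite{Kap58}. The method behind that theorem also reduces isomorphism questions to the countable case.

\begin{lemma}\label{l:blocks}
Let $\{P_i\}_{i \in I}$ and $\{Q_j\}_{j \in J}$ be families of countably generated modules with isomorphic direct sums. Then there are partitions $I = \bigsqcup_\alpha I_\alpha$ and $J = \bigsqcup_\alpha J_\alpha$ into countable, possibly empty, sets such that $\bigoplus_{i \in I_\alpha} P_i \cong \bigoplus_{j \in J_\alpha} Q_j$ for all $\alpha$. The same holds for countably generated Hilbert $C^*$-modules, orthogonal direct sums and unitary isomorphisms.
\end{lemma}
\begin{proof}
Fix an isomorphism $T$. Call a subset $I' \sqcup J' \su I \sqcup J$ saturated if $T$ maps the sum over $I'$ onto the sum over $J'$. Unions of saturated sets are saturated. A countably generated submodule is contained in a countable subsum, so by applying $T$ and $T^{-1}$ alternately we see that every index lies in a countable saturated set. Cover $I \sqcup J$ by a well-ordered family $\{C_\alpha\}$ of such sets and put $I_\alpha \sqcup J_\alpha := C_\alpha \setminus \bigcup_{\beta < \alpha} C_\beta$. Since $\bigcup_{\beta < \alpha} C_\beta$ and $\bigcup_{\beta \leq \alpha} C_\beta$ are saturated, $T$ induces the required isomorphism on the quotients of the corresponding subsums. For Hilbert $C^*$-modules we take orthogonal complements in place of quotients.
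\end{proof}

\section{Frames and inner products}\label{s:herm}
\emph{In this section $R$ is a unital $*$-ring which has square roots in the following sense: for each left invertible $x \in M_{m \times k}(R)$ there is a selfadjoint $s \in M_k(R)$ such that $s^2 = x^*x$ and both $s$ and $1_k + s$ are invertible. Furthermore, $P$ and $Q$ are countably generated pure submodules of $R^{(\infty)}$.}

Unital $C^*$-algebras and their smooth subalgebras have square roots. So do the ring of all continuous functions on a topological space and the ring of all smooth functions on a manifold. Applying the condition to the block column $\binom{1_k}{x}$ we see that $1_k + x^*x$ is invertible for every $x$. In particular, $2$ is invertible. We shall use these properties for matrices in $1 + M_\infty(R)$ by passing to a sufficiently large corner.

The module $R^{(\infty)}$ and its submodules are equipped with the inner product $\inn{\xi,\eta} := \sum_n \xi_n^*\eta_n$.

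Our first lemma makes the local units selfadjoint. The matrix $z$ in its proof comes from the classical formula for the range projection of an idempotent. It is applied to non-idempotent elements of $C^*$-algebras in \cite[Lemma 3.3]{Qui26}.

\begin{lemma}\label{l:circle}
For each finite set $M \su P$ there are selfadjoint matrices $d \in I(P)$ and $r \in 1 + I(P)$ such that $d^2 + r^2 = 1$, and such that $d\xi = \xi$ and $r\xi = 0$ for all $\xi \in M$.
\end{lemma}
\begin{proof}
Choose $e \in I(P)$ fixing $M$ and put $a := e^* - e$. We have $e^* + (1-e) = 1 + a$, and $(1-a)(1+a) = 1 + a^*a$ is invertible. The block column $\binom{e^*}{1-e}$ is therefore left invertible, and hence
\[
z := ee^* + (1-e)^*(1-e)
\]
is invertible. Since $z\xi = ee^*\xi$ for $\xi \in M$, the matrix $t := ez^{-1}ee^*$ fixes $M$. Both $t$ and $t^*$ lie in $I(P)$. Thus $c := (1-t)^*(1-t)$ is a selfadjoint element of $1 + I(P)$ which vanishes on $M$. The matrices
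\[
d := (1-c^2)(1+c^2)^{-1}, \qquad r := 2c(1+c^2)^{-1} = 1 - (1-c)^2(1+c^2)^{-1}
\]
have the stated properties.
\end{proof}

\begin{prop}\label{p:frame}
There is a sequence $\{\zeta_k\}$ in $P$ such that, for each $\xi \in P$, only finitely many of the inner products $\inn{\zeta_k,\xi}$ are non-zero and $\xi = \sum_k \zeta_k \inn{\zeta_k,\xi}$.
\end{prop}
\begin{proof}
Let $\{\xi_n\}$ generate $P$ and put $s_0 := 1$. Given $s_{n-1} \in 1 + I(P)$, let $d_n$ and $r_n$ be the matrices provided by Lemma \ref{l:circle} for the set $\{s_{n-1}\xi_1,\ldots,s_{n-1}\xi_n\}$, and define
\[
s_n := r_ns_{n-1}, \qquad w_n := s_{n-1}^*d_n = r_1 \cdots r_{n-1}d_n \in I(P).
\]
Then $w_nw_n^* = s_{n-1}^*s_{n-1} - s_n^*s_n$, and hence $\sum_{j=1}^n w_jw_j^* = 1 - s_n^*s_n$. Let $\xi \in P$. For all large $n$ we have $s_n\xi = 0$, and consequently
\[
w_{n+1}^*\xi = 0 \quad \text{and} \quad \sum_{j=1}^n w_jw_j^*\xi = \xi.
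\]
It remains to list the non-zero columns of $w_1,w_2,\ldots$ as a sequence $\{\zeta_k\}$, adding zeros if the list is finite.
\end{proof}

We turn to the uniqueness of the inner product. Let us say that an isomorphism $T : P \to Q$ is \emph{unitary on} a subset $M \su P$ if
\[
\inn{T\xi,T\eta} = \inn{\xi,\eta} \quad \text{for all } \xi \in M \text{ and all } \eta \in P.
\]
It is important that $\eta$ ranges over the whole module. This is what allows us to enlarge $M$ without changing the values of $T$ on $M$.

\begin{lemma}\label{l:extend}
Let $M \su M' \su P$ be finite sets and let $T : P \to Q$ be an isomorphism which is unitary on $M$. Then there is an isomorphism $T' : P \to Q$ which is unitary on $M'$ and agrees with $T$ on $M$.
\end{lemma}
\begin{proof}
Choose a selfadjoint $d_0 \in I(P)$ fixing $M'$, and let $L := d_0R^{(\infty)}$. This is a finitely generated submodule of $P$ containing $M'$. We first make $T$ isometric on $L$.

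Let $d \in I(Q)$ and $r \in 1 + I(Q)$ be given by Lemma \ref{l:circle} for a finite set of generators of $TL$, and put $b := T^{-1}d \in I(P)$. If $e' \in I(Q)$ fixes the columns of $d$, then $b = (T^{-1}e')d$, and therefore $b^* \in I(Q)$. If $e \in I(P)$ fixes the columns of $b$, then $d = (Te)b$, and therefore $d(Te)b + r^2 = 1$. Thus $\binom{b}{r}$ is left invertible, and
\[
h := b^*b + r^2 \in 1 + I(Q)
\]
has a selfadjoint square root $s$ with $s$ and $1+s$ invertible. The identities
\[
s - 1 = (h-1)(1+s)^{-1} = (1+s)^{-1}(h-1)
\]
show that $s \in 1 + I(Q)$ and that $s$ fixes every vector fixed by $h$. In particular $T_1 := sT : P \to Q$ is an isomorphism.

For $\xi \in L$ we have $bT\xi = \xi$ and $rT\xi = 0$, so that $hT\xi = b^*\xi$. It follows that
\begin{equation}\label{eq:isoL}
\inn{T_1\xi,T_1\eta} = \inn{b^*\xi,T\eta} = \inn{\xi,\eta} \quad \text{for all } \xi,\eta \in L.
\end{equation}
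If $\xi \in M$ and $v \in R^{(\infty)}$, then unitarity on $M$ gives
\[
\inn{b^*\xi,v} = \inn{\xi,bv} = \inn{T\xi,dv} = \inn{T\xi,v}.
\]
Hence $hT\xi = T\xi$, and so $T_1$ agrees with $T$ on $M$.

Next, define the homomorphism
\[
c : P \to L, \qquad c\eta := d_0\big( (T_1d_0)^*T_1\eta - d_0\eta \big).
\]
For $\eta \in L$ and $v \in R^{(\infty)}$ we get from \eqref{eq:isoL} that $\inn{v,(T_1d_0)^*T_1\eta} = \inn{d_0v,\eta} = \inn{v,d_0\eta}$. Thus $c$ vanishes on $L$ and $c^2 = 0$. Therefore $T' := T_1(1-c)$ is an isomorphism which agrees with $T_1$ on $L$.

Finally, let $\xi \in M'$ and $\eta \in P$. Since $d_0\xi = \xi$ we have $\inn{\xi,c\eta} = \inn{T_1\xi,T_1\eta} - \inn{\xi,\eta}$. Using \eqref{eq:isoL} for the pair $\xi,c\eta \in L$ we conclude that
\[
\inn{T'\xi,T'\eta} = \inn{T_1\xi,T_1\eta} - \inn{\xi,c\eta} = \inn{\xi,\eta}. \qedhere
\]
\end{proof}

\begin{prop}\label{p:isom}
If $P \cong Q$, then there is an isomorphism $U : P \to Q$ which preserves the inner products.
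\end{prop}
\begin{proof}
Every isomorphism is unitary on the empty set, and $T$ is unitary on $M$ if and only if $T^{-1}$ is unitary on $TM$. Applying Lemma \ref{l:extend} alternately to the isomorphism and to its inverse, we obtain finite sets $M_1 \su M_2 \su \cdots \su P$ and isomorphisms $T_n : P \to Q$ with the following properties: $T_n$ is unitary on $M_n$, we have $T_{n+1} = T_n$ on $M_n$, the set $M_n$ contains the first $n$ generators of $P$, and $T_nM_n$ contains the first $n$ generators of $Q$. For each $\xi \in P$ the sequence $\{T_n\xi\}$ is eventually constant. The limit $U$ is surjective and preserves the inner products. It is injective by Proposition \ref{p:frame}, since $\inn{\zeta_k,\xi} = \inn{U\zeta_k,U\xi}$.
\end{proof}

Call an infinite matrix \emph{locally finite} if each row and each column has finitely many non-zero entries. These matrices form a $*$-ring. Two projections $p$ and $q$ in it are \emph{equivalent} if $p = v^*v$ and $q = vv^*$ for some locally finite $v$. The results of this section can then be summarized as follows.

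\begin{thm}\label{t:proj}
The assignment $p \mapsto pR^{(\infty)}$ is a bijection from the equivalence classes of locally finite projections over $R$ to the isomorphism classes of countably generated projective $R$-modules.
\end{thm}
\begin{proof}
Equivalent projections clearly have isomorphic ranges. Let $\{\zeta_k\}$ be as in Proposition \ref{p:frame}. The maps $W : \xi \mapsto (\inn{\zeta_k,\xi})_k$ and $W^* : (a_k) \mapsto \sum_k \zeta_ka_k$ satisfy $W^*W = 1_P$. The matrix $p := WW^* = (\inn{\zeta_j,\zeta_k})$ is thus idempotent, selfadjoint and column finite, and $P \cong pR^{(\infty)}$. This proves surjectivity.

If $pR^{(\infty)} \cong qR^{(\infty)}$, let $U$ be as in Proposition \ref{p:isom}. The column finite matrices $v := Up$ and $U^{-1}q$ are adjoint to each other. Hence $v$ is locally finite, with $v^*v = p$ and $vv^* = q$.
\end{proof}

\section{The density theorem}\label{s:den}
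\emph{In this section $S$ is a unital topological ring such that $GL_k(S)$ is open in $M_k(S)$ for all $k$. Furthermore, $\phi : R \to S$ is a ring homomorphism which is spectral: a square matrix over $R$ is invertible whenever its image over $S$ is invertible.}

The main example is provided by the following standard fact, compare \cite{Swa77}.

\begin{lemma}\label{l:spectral}
The inclusion of a dense inverse closed unital subalgebra $\sA$ into a unital Banach algebra $A$ is spectral.
\end{lemma}
\begin{proof}
If a matrix in $M_k(\sA)$ is close to $1_k$, then its first diagonal entry is invertible in $\sA$ and the Schur complement is close to $1_{k-1}$. By induction, all matrices sufficiently close to $1_k$ are invertible over $\sA$. Given $x \in M_k(\sA) \cap GL_k(A)$, apply this to $xy$ and $yx$, where $y \in M_k(\sA)$ is close to $x^{-1}$.
\end{proof}

We want to treat base change and completion at the same time, and we therefore make the following definition.

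\begin{dfn}
An \emph{envelope} of a pure submodule $P \su R^{(\infty)}$ is an $S$-submodule $\widetilde P$ of the product $S^{\nn}$, together with a topology which makes it a topological $S$-module, such that the coordinate maps $\widetilde P \to S$ are continuous and $\phi(P)$ is a dense subset of $\widetilde P$.
\end{dfn}

\begin{prop}\label{p:env}
Let $P,Q \su R^{(\infty)}$ be countably generated pure submodules with envelopes $\widetilde P$ and $\widetilde Q$. If $\widetilde P$ and $\widetilde Q$ are isomorphic as topological $S$-modules, then $P \cong Q$.
\end{prop}
\begin{proof}
We start with an observation. Let $w$ be an infinite matrix whose non-zero columns are among the first $k$, and let $w_{[k]}$ be its upper left $k \times k$ block. If $1_k + w_{[k]}$ is invertible, then
\begin{equation}\label{eq:inv}
(1+w)^{-1} = 1 - w(1_k + w_{[k]})^{-1}.
\end{equation}
If moreover the columns of $w$ lie in an envelope, it follows that $1 + w$ is a topological automorphism of that envelope.

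Let $\sG$ consist of the pairs $(e,f) \in I(P) \times I(Q)$ for which there exists a topological isomorphism $T : \widetilde P \to \widetilde Q$ with $T\phi(e) = \phi(f)$. Here $T$ is applied to the columns, and it may depend on the pair. Define $\sG'$ symmetrically. Both sets contain $(0,0)$, so by symmetry it suffices to verify the first assumption of Lemma \ref{l:baf}.

Let $(e,f) \in \sG$ with associated isomorphism $T$, and let $N \su Q$ be finite. Choose $e' \in I(Q)$ fixing $N$ and the columns of $f$, and choose $e'' \in I(Q)$ fixing the columns of $e'$. Take $k$ with $e,f,e',e'' \in M_k(R)$. For a matrix $g_0 \in I(P)$ whose non-zero columns are among the first $k$, put
\[
\Delta := \phi(g_0) - T^{-1}\phi(e''), \qquad w := g_0f - e \in I(P), \qquad w' := T\Delta.
\]
Since $e''f = f$ and $T^{-1}\phi(f) = \phi(e)$, we have $\phi(w) = \Delta\phi(f)$. By density we can choose $g_0$ so that the columns of $\Delta$ lie in any prescribed neighbourhood of zero in $\widetilde P$. We may thus assume that $1_k + \phi(w)_{[k]}$ and $1_k + w'_{[k]}$ are invertible over $S$. As $\phi$ is spectral, $1_k + w_{[k]}$ is then invertible over $R$.

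By \eqref{eq:inv}, the matrix $\gamma := 1 + w$ has an inverse in $1 + I(P)$, and $\phi(\gamma)$ and $\sigma := 1 + w'$ are topological automorphisms of $\widetilde P$ and $\widetilde Q$, respectively. Define
\[
g := \gamma^{-1}g_0e' \in I(P), \qquad T' := \phi(\gamma)^{-1}T^{-1}\sigma : \widetilde Q \to \widetilde P.
\]
From $e''e' = e'$ we obtain $\sigma\phi(e') = T\phi(g_0e')$, and hence $T'\phi(e') = \phi(g)$. Thus $(e',g) \in \sG'$. For $\xi \in \Fix(e)$ we have $g_0e'f\xi = g_0f\xi = \gamma\xi$, which means that $gf\xi = \xi$.
\end{proof}

\begin{thm}\label{t:den}
Suppose that $\phi$ has dense image. If $P$ and $Q$ are projective $R$-modules with $P \ot_R S \cong Q \ot_R S$, then $P \cong Q$.
\end{thm}
\begin{proof}
Decompose $P$ and $Q$ into countably generated summands, and apply Lemma \ref{l:blocks} to the induced decompositions over $S$. This reduces the theorem to the case where $P$ and $Q$ are countably generated pure submodules of $R^{(\infty)}$ with $P_S \cong Q_S$.

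Give $P_S$ the weakest topology for which all $S$-linear maps $P_S \to S$ are continuous. It is then a topological module, and $\phi(P)$ is dense because $\phi(R)$ is dense in $S$. Thus $P_S$ is an envelope of $P$, and likewise for $Q$. Every isomorphism $P_S \to Q_S$ is a homeomorphism for these topologies, so Proposition \ref{p:env} applies.
\end{proof}

Theorem \ref{t:denint} follows by Lemma \ref{l:spectral}. P\v r\'ihoda's theorem is the case where $S$ is the quotient of $R$ by its Jacobson radical, with the discrete topology.

\section{The Serre--Swan theorem}\label{s:swan}
\emph{In this section $A$ is a unital $C^*$-algebra and $\sA \su A$ is a dense inverse closed unital subalgebra, not necessarily closed under the adjoint. Unless otherwise stated, $P$ and $Q$ denote countably generated pure submodules of $\sA^{(\infty)}$.}

The closure $\ov P \su H_A$ coincides with the closure of $P_A$, and it is a countably generated Hilbert $C^*$-module over $A$. We regard $M_\infty(\sA)$ as a dense subalgebra of the compact operators $\sK(H_A)$.

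\begin{prop}\label{p:inj}
We have $P \cong Q$ if and only if $\ov P$ and $\ov Q$ are unitarily isomorphic.
\end{prop}
\begin{proof}
If $P \cong Q$, then $P_A \cong Q_A$ by Lemma \ref{l:pure}. Proposition \ref{p:isom}, applied to the ring $A$, gives an isomorphism $P_A \to Q_A$ which preserves the inner products. It extends to a unitary $\ov P \to \ov Q$. The converse follows from Proposition \ref{p:env}, since $\ov P$ and $\ov Q$ with their norm topologies are envelopes.
\end{proof}

We now determine which Hilbert $C^*$-modules occur. Two standard facts will be needed. First, for an adjointable operator $t$ on $H_A$ the ranges of $t^*$, $t^*t$ and $|t|$ have the same closure, see \cite[Proposition 3.7]{Lan95}. Consequently $|t|\xi \mapsto t\xi$ defines a unitary isomorphism
\begin{equation}\label{eq:polar}
\ov{t^*H_A} \cong \ov{tH_A}.
\end{equation}
Second, a countably generated closed submodule of $H_A$ has the form $\ov{\kappa H_A}$ with $\kappa \in \sK(H_A)$ positive. Indeed, we may take $\kappa = tt^*$, where the columns of $t$ are generators with summable norms.

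For $n \in \nn$, fix a continuous function $f_n : [0,\infty) \to [0,1]$ which is $0$ on $[0,2^{-n-1}]$ and $1$ on $[2^{-n},\infty)$. Then $f_{n+1}f_n = f_n$.

\begin{lemma}\label{l:pairs}
Suppose that $\sA$ has enough zero divisors. Let $\kappa \in \sK(H_A)$ be positive with range in $\ov Q$, and let $n \in \nn$. Then the pair $(u,v) := (f_n(\kappa),f_{n+1}(\kappa))$ is a norm limit of pairs $(a,b)$ in $I(Q)$ with $ba = a$.
\end{lemma}
\begin{proof}
Approximate $\kappa$ by a positive matrix $\kappa' \in M_k(A)$, and apply Definition \ref{d:zero} to $x = 1_k - f_{n+1}(\kappa')$ and $y = f_n(\kappa')$. This shows that $(u,v)$ is a limit of pairs $(a_0,b_0)$ in $M_\infty(\sA)$ with $b_0a_0 = a_0$.

The operators $u$ and $v$ are compact and their columns lie in $\ov Q$, so they are norm limits of elements of $I(Q)$. By Lemma \ref{l:circle}, applied to the ring $A$, the columns of any two elements of $I(Q)$ are fixed by a contraction in $I(Q_A)$. Since $I(Q)$ is dense in $I(Q_A)$, we can find $d \in I(Q)$ with $\|d\| \leq 2$ such that $du - u$ and $dv - v$ are as small as we wish.

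The matrix $\gamma := 1 + (d-1)b_0$ is then close to $1$, and hence invertible over $\sA$ by Lemma \ref{l:spectral}. It satisfies $\gamma a_0 = da_0$. Therefore $a := da_0$ and $b := db_0\gamma^{-1}$ lie in $I(Q)$, are close to $u$ and $v$, and satisfy $ba = db_0a_0 = a$.
\end{proof}

The next proof joins these pairs by an infinite product of small corrections. Successive perturbations of this type are familiar from the study of inductive limits in \cite{CEI08}.

\begin{prop}\label{p:surj}
Suppose that $\sA$ has enough zero divisors, and let $X \su \ov Q$ be a countably generated closed submodule. Then there is a countably generated pure submodule $P \su Q$ such that $\ov P$ is unitarily isomorphic to $X$.
\end{prop}
\begin{proof}
Write $X = \ov{\kappa H_A}$ and put $u_n := f_n(\kappa)$. These operators have range in $X$, and $u_n\eta \to \eta$ for all $\eta \in X$. By Lemma \ref{l:pairs} there are $a_n,b_n \in I(Q)$ with
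\[
b_na_n = a_n, \qquad \|a_n - u_n\| \leq 2^{-n-3}, \qquad \|b_n - u_{n+1}\| \leq 2^{-n-3}.
\]
The matrices $g_n := 1 + a_{n+1} - b_n \in 1 + I(Q)$ satisfy
\[
\|g_n - 1\| \leq 2^{-n-2} \quad \text{and} \quad g_na_n = a_{n+1}a_n.
\]
They are invertible over $\sA$. The products $G_1 := 1$, $G_{n+1} := g_nG_n$ converge in norm to an invertible adjointable operator $G$ on $H_A$, and $G_n^{-1} \to G^{-1}$.

Put $P_n := G_n^{-1}a_n\sA^{(\infty)} \su Q$ and $e_n := G_{n+1}^{-1}a_{n+1}G_n \in I(P_{n+1})$. We have
\[
e_nG_n^{-1}a_n = G_{n+1}^{-1}g_na_n = G_n^{-1}a_n,
\]
so $P_n \su \Fix(e_n) \su P_{n+1}$. The union $P := \bigcup_n P_n$ is thus a countably generated pure submodule.

We claim that $G\ov P = X$. If $\xi \in P_n$ and $m \geq n$, then $G_m\xi$ lies in the range of $a_m$ and is fixed by $b_m$. Hence $G\xi = \lim_m u_{m+1}G_m\xi \in X$. Conversely, if $\eta \in X$, then $a_m\eta \to \eta$, and hence $G^{-1}\eta = \lim_m G_m^{-1}a_m\eta \in \ov P$.

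Finally, write $\ov P = \ov{\lambda H_A}$ with $\lambda$ positive and compact, and put $t := G\lambda$. Then $\ov{tH_A} = X$ and $\ov{t^*H_A} = \ov P$, and we conclude by \eqref{eq:polar}.
\end{proof}

The assumption on zero divisors cannot be weakened:

\begin{prop}\label{p:nec}
If every countably generated Hilbert $C^*$-module over $A$ is unitarily isomorphic to some $\ov P$, then $\sA$ has enough zero divisors.
\end{prop}
\begin{proof}
Let $x,y \in M_k(A)$ with $xy = 0$, and choose a unitary $U : \ov P \to \ov{yA^k} \su A^k$. There is a matrix $w \in I(P)$ with $k$ columns such that $Uw$ is as close to $y$ as we wish. Let $e \in I(P) \cap M_n(\sA)$ fix the columns of $w$, and regard $w$ as an $n \times k$ matrix. The $k \times n$ matrix $f := Ue$ over $A$ satisfies
\[
xf = 0, \qquad fw = Uw, \qquad f^*f = e^*e.
\]
Since $e^*e + (1_n-e)^*(1_n-e) \geq 1/2$, there are matrices $u,v$ over $A$ with $uf + v(1_n-e) = 1_n$.

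Approximate $x,f,u,v$ by matrices $x_0,f_0,u_0,v_0$ over $\sA$. Then $z := u_0f_0 + v_0(1_n-e)$ is close to $1_n$, hence invertible over $\sA$, and $z^{-1}u_0f_0w = w$. The matrices
\[
x' := x_0(1_k - f_0z^{-1}u_0), \qquad y' := f_0w
\]
over $\sA$ therefore satisfy $x'y' = 0$. They are close to $x(1_k - fu) = x$ and to $fw = Uw$, respectively.
\end{proof}

All the ingredients of our main theorem are now in place.

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (1) is Proposition \ref{p:inj}. It shows in particular that $\ov P$ does not depend, up to unitary isomorphism, on how $P$ is realized as a pure submodule of $\sA^{(\infty)}$.

By the Kasparov absorption theorem, every countably generated Hilbert $C^*$-module is unitarily isomorphic to a closed submodule of $H_A$. Part (2) thus follows from Proposition \ref{p:surj} with $Q = \sA^{(\infty)}$, together with Proposition \ref{p:nec}.

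As for (3), if $P$ is isomorphic to a pure submodule $P' \su Q$, then $\ov P \cong \ov{P'} \su \ov Q$. Conversely, if $\ov P$ is unitarily isomorphic to a closed submodule of $\ov Q$, then Proposition \ref{p:surj} gives a countably generated pure submodule $P' \su Q$ with $\ov{P'} \cong \ov P$, and $P' \cong P$ by (1).
\end{proof}

Let us check that the theorem applies to the algebras named in the introduction.

\begin{lemma}\label{l:smooth}
A smooth subalgebra $\sA \su A$ is inverse closed and has enough zero divisors.
\end{lemma}
\begin{proof}
The first claim follows from $x^{-1} = (x^*x)^{-1}x^*$. Let $x,y \in M_k(A)$ with $xy = 0$ and put $h := x^*x - yy^*$. Let $\chi : \rr \to [0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and equal to $1$ on $[\varepsilon^2,\infty)$. Since $x^*x$ and $yy^*$ are orthogonal, we have $\chi(h) = \chi(x^*x)$ and $\chi(-h) = \chi(yy^*)$. Hence $\|x - x\chi(h)\| \leq \varepsilon$ and $\|y - \chi(-h)y\| \leq \varepsilon$. Approximate $x,y,h$ by matrices $x_0$, $y_0$ and $h_0 = h_0^*$ over $\sA$, and take $x' := x_0\chi(h_0)$ and $y' := \chi(-h_0)y_0$.
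\end{proof}

Holomorphic functional calculus would not suffice. The real analytic functions on the circle form a domain, so they do not have enough zero divisors in $C(S^1)$.

We end this section by removing the assumptions of countability and unitality.

\begin{cor}\label{c:all}
Suppose that $\sA$ has enough zero divisors. Then $\bigoplus_i P_i \mapsto \bigoplus_i \ov{P_i}$ is a bijection from the isomorphism classes of all projective $\sA$-modules to the unitary isomorphism classes of orthogonal direct sums of countably generated Hilbert $C^*$-modules over $A$.
\end{cor}
\begin{proof}
A countable direct sum of pure submodules is pure in $\bigoplus_n \sA^{(\infty)} \cong \sA^{(\infty)}$, and its closure is the orthogonal sum of the closures. By Theorem \ref{t:main}(1), the two parts of Lemma \ref{l:blocks} therefore show that the map is well defined and injective. It is surjective by Theorem \ref{t:main}(2).
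\end{proof}

The Hilbert $C^*$-modules appearing here are exactly the orthogonal summands of the modules $\ell^2(J,A)$ for arbitrary sets $J$, by the absorption theorem and \cite[Corollary 4.3]{Cho26}.

\begin{remark}\label{r:nonunital}
Let $\sA$ be a dense subalgebra of a possibly non-unital $C^*$-algebra $A$, and suppose that $\sA^+ \su A^+$ is inverse closed with enough zero divisors. Hilbert $C^*$-modules over $A$ are the same as Hilbert $C^*$-modules over $A^+$ with inner products in $A$. For a pure submodule $P \su (\sA^+)^{(\infty)}$, the closure $\ov P$ is of this kind if and only if all vectors in $P$ have entries in $\sA$. By Lemma \ref{l:pure} this means that $P \ot_{\sA^+} \cc = 0$, that is, $P = P\sA$. Thus the countably generated Hilbert $C^*$-modules over $A$ correspond to the countably generated projective $\sA^+$-modules with $P = P\sA$.
\end{remark}

\section{The Oka principle}\label{s:oka}
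\emph{In this section $B$ is a commutative unital complex Banach algebra with spectrum $\Omega$, and $C := C(\Omega)$. The Gelfand transform of a matrix $x$ over $B$ is denoted by $\wh x$, and its value at $\omega \in \Omega$ by $x(\omega)$.}

The Gelfand transform need not have dense image, so we cannot approximate an isomorphism over $C$ by maps over $B$. We shall deform it instead. Since the ranks of the matrices involved vary with $\omega$, we need a stratified form of the Oka principle. The following is a special case of \cite[Theorem 1.4 (A), (D)]{For10}, because complex homogeneous manifolds have the convex approximation property required there.

\begin{thm}[Forstneri\v c]\label{t:forst}
Let $Z \to U$ be a holomorphic submersion onto a Stein manifold. Suppose that there are closed complex subvarieties $U = U_0 \supseteq U_1 \supseteq \cdots \supseteq U_m = \emptyset$ such that each $U_j \setminus U_{j+1}$ is a manifold of pure dimension, over each component of which $Z$ is a holomorphic fibre bundle with a complex homogeneous fibre. Then every continuous section is homotopic to a holomorphic section, and two homotopic holomorphic sections are homotopic through holomorphic sections.
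\end{thm}

\begin{lemma}\label{l:okamat}
Let $a,c \in M_k(B)$. For $D = B$ and $D = C$, let $\sU(D)$ be the open set of all $y \in M_k(D)$ such that $a(\omega)y(\omega)$ is injective on $\ker c(\omega)$ for every $\omega \in \Omega$. Then the Gelfand transform induces a bijection between the connected components of $\sU(B)$ and those of $\sU(C)$.
\end{lemma}
\begin{proof}
The sets are open because the condition says that $\binom{a(\omega)y(\omega)}{c(\omega)}$ is injective. Their components are therefore polygonally connected.

For a finite set $\Lambda \su B$, let $\pi_\Lambda : \Omega \to \cc^\Lambda$ be the evaluation map and let $K_\Lambda$ be the polynomial hull of its image. We always assume that $\Lambda$ contains the entries of $a$ and $c$. Replacing these entries by the corresponding coordinates gives matrix functions $a(z)$ and $c(z)$ on $\cc^\Lambda$. Consider the open set
\[
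Z := \big\{ (z,y) \in \cc^\Lambda \times M_k(\cc) \mid a(z)y \text{ is injective on } \ker c(z) \big\}
\]
with its projection to $\cc^\Lambda$. Choose an algebraic stratification of $\cc^\Lambda$ such that $\rho := \operatorname{rank} a(z)$ and $\nu := \dim\ker c(z)$ are locally constant on each stratum. Locally on a stratum there are holomorphic frames of $\cc^k$ adapted to $\ker c(z)$ and to $\ker a(z)$, respectively. In these frames the condition on $y$ says that a fixed $\rho \times \nu$ block is injective. Thus $Z$ is a holomorphic fibre bundle over each component of each stratum. The fibre, when non-empty, is homogeneous under $GL_\rho(\cc) \times \cc^{k^2 - \rho\nu}$. Hence Theorem \ref{t:forst} applies over every Stein open subset of $\cc^\Lambda$ on which $Z$ has a continuous section.

Let now $\{y_t\}_{t \in [0,1]}$ be a polygonal path in $\sU(C)$, possibly constant. By the Stone--Weierstrass theorem we can move its vertices slightly and enlarge $\Lambda$ so that $y_t = \psi_t \circ \pi_\Lambda$ for a polygonal path of continuous maps $\psi_t : \cc^\Lambda \to M_k(\cc)$. A vertex which is a Gelfand transform need not be moved, and the corresponding map can be taken to be complex linear. The set
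\[
O := \{ z \in \cc^\Lambda \mid (z,\psi_t(z)) \in Z \text{ for all } t \in [0,1] \}
\]
is an open neighbourhood of $\pi_\Lambda(\Omega)$. By the Arens--Calder\'on lemma there is a finite set $\Lambda' \supseteq \Lambda$ such that $K_{\Lambda'}$ projects into $O$, see \cite[Chapter III]{Gam69}. After pulling everything back to $\cc^{\Lambda'}$ we may thus assume that $K_\Lambda \su O$. Choose an open polynomial polyhedron $U$ with $K_\Lambda \su U \su O$.

By the Oka--Weil theorem, a holomorphic map $\psi : U \to M_k(\cc)$ is a uniform limit of polynomials on $K_\Lambda$. Therefore $\psi \circ \pi_\Lambda$ is a uniform limit of Gelfand transforms of elements of $M_k(B)$.

For a constant path, the first part of Theorem \ref{t:forst} deforms $\psi_0|_U$ to a holomorphic section. It follows that every component of $\sU(C)$ contains a Gelfand transform, which proves surjectivity.

Suppose next that the path joins $\wh{x_0}$ to $\wh{x_1}$, where $x_0,x_1 \in \sU(B)$. By the second part of Theorem \ref{t:forst}, we can replace it by a continuous path in $\sU(C)$ with the same endpoints, all of whose points are uniform limits of Gelfand transforms. This path has positive distance to the complement of $\sU(C)$. Choose a fine subdivision and approximate the interior subdivision points by Gelfand transforms. Since membership of $\sU(B)$ depends only on the Gelfand transform, we obtain a polygonal path from $x_0$ to $x_1$ in $\sU(B)$. This proves injectivity.
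\end{proof}

For $e \in M_\infty(B)$ and a pure submodule $Q$ of $B^{(\infty)}$ or of $C^{(\infty)}$, define
\[
\sE(e,Q) := \{ f \in I(Q) \mid f(\omega) \text{ is injective on } \Fix(e(\omega)) \text{ for all } \omega \in \Omega \}.
\]
We write $f_0 \sim f_1$ when $f_0$ and $f_1$ are joined by a polygonal path in $\sE(e,Q)$.

\begin{lemma}\label{l:okamod}
Let $Q \su B^{(\infty)}$ be pure. The Gelfand transform induces a bijection $\sE(e,Q)/{\sim} \to \sE(e,Q_C)/{\sim}$.
\end{lemma}
\begin{proof}
Given finitely many elements of $\sE(e,Q)$ and of $\sE(e,Q_C)$, we can find $a \in I(Q)$ which fixes all of their columns, acting over $C$ through $\wh a$. Choose $k$ such that these elements, $a$ and $e$ are $k \times k$ matrices, and put $c := 1_k - e$. The given elements then lie in $\sU(B)$ or $\sU(C)$, and so does any segment between two of them which lies in $\sE(e,Q_C)$. In the other direction, the linear map $y \mapsto ay$ sends $\sU(B)$ into $\sE(e,Q)$ and $\sU(C)$ into $\sE(e,Q_C)$, and it fixes the given elements.

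Surjectivity now follows by applying Lemma \ref{l:okamat} to a single element of $\sE(e,Q_C)$. Injectivity follows by applying it to two elements of $\sE(e,Q)$ and the vertices of a path joining their Gelfand transforms.
\end{proof}

The next lemma converts a path into an automorphism. Matrices over $B$ are normed as operators on $\ell^1(\nn,B)$.

\begin{lemma}\label{l:isotopy}
Let $P \su B^{(\infty)}$ be pure and let $f_0 \sim f_1$ in $\sE(e,P)$. Then there is a finite product $\gamma$ of matrices $1 + w$, with $w \in I(P)$ and $\|w\| < 1$, such that $\gamma f_0\xi = f_1\xi$ for all $\xi \in \Fix(e)$.
\end{lemma}
\begin{proof}
Choose $k$ such that $e$ and the path $\{f_t\}$ lie in $M_k(B)$. The matrix $\binom{f_t}{1_k - e}$ is injective at each $\omega \in \Omega$. Its maximal minors thus generate the unit ideal, and by Cramer's rule there are $u_t,v_t \in M_k(B)$ with $u_tf_t + v_t(1_k - e) = 1_k$. A left inverse at $t$ yields uniformly bounded left inverses near $t$, so by compactness we may assume that $\sup_t \|u_t\| < \infty$. The matrix $w := (f_s - f_t)u_t \in I(P)$ satisfies $(1+w)f_t\xi = f_s\xi$ for $\xi \in \Fix(e)$, and $\|w\| < 1$ once $|s-t|$ is small enough. It remains to subdivide the interval.
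\end{proof}

\begin{proof}[Proof of Theorem \ref{t:oka}]
As in the proof of Theorem \ref{t:den}, we may assume that $P,Q \su B^{(\infty)}$ are countably generated and pure, and that we are given an isomorphism $T : P_C \to Q_C$. If $\xi \in P_C$ is fixed by $a \in I(P_C)$, then $T\xi = (Ta)\xi$. Hence $T\xi$ vanishes wherever $\xi$ does, and conversely by symmetry. It follows that $f \mapsto Tf$ is a bijection $\sE(e,P_C) \to \sE(e,Q_C)$ which preserves $\sim$, for every $e \in M_\infty(B)$.

Note that $e \in \sE(e,P)$ for $e \in I(P)$. Let $\sG$ consist of the pairs $(e,f)$ with $e \in I(P)$, $f \in \sE(e,Q)$ and $\wh f \sim T\wh e$ in $\sE(e,Q_C)$. Define $\sG'$ in the same way from $T^{-1}$. Both sets contain $(0,0)$, and by symmetry we need only verify the first assumption of Lemma \ref{l:baf}.

Let $(e,f) \in \sG$ and let $N \su Q$ be finite. Choose $e' \in I(Q)$ fixing $N$ and the columns of $f$. By Lemma \ref{l:okamod} there is a $g_0 \in \sE(e',P)$ with $\wh{g_0} \sim T^{-1}\wh{e'}$. Since $f(\omega)$ maps $\Fix(e(\omega))$ injectively into $\Fix(e'(\omega))$, right multiplication by $\wh f$ sends $\sE(e',P_C)$ into $\sE(e,P_C)$. In the latter set we therefore have
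\[
\wh{g_0f} \sim (T^{-1}\wh{e'})\wh f = T^{-1}\wh f \sim \wh e.
\]
By Lemma \ref{l:okamod} again, $g_0f \sim e$ in $\sE(e,P)$. Lemma \ref{l:isotopy} now provides a $\gamma$ such that $g := \gamma g_0$ satisfies $gf\xi = \xi$ for all $\xi \in \Fix(e)$. Each factor $1 + w$ of $\gamma$ is joined to $1$ by the segment of invertible matrices $1 + tw$. Hence $g \sim g_0$ in $\sE(e',P)$, and so $(e',g) \in \sG'$.
\end{proof}

To apply the theorem we use the following result of Dixmier and Douady, see \cite{DiDo63} and \cite[10.8.7]{Dix77}: over a compact Hausdorff space of finite covering dimension, a separable continuous field of Hilbert spaces with infinite dimensional fibres is trivial. Equivalently, a countably generated Hilbert $C^*$-module over $C$ with infinite dimensional fibres is unitarily isomorphic to $H_C$.

\begin{cor}\label{c:bass}
Suppose that $\Omega$ has finite covering dimension.
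\begin{enumerate}
\item A countably generated projective $B$-module $P$ is free if $P/P\mathfrak m$ is infinite dimensional for every maximal ideal $\mathfrak m$.
\item If $B$ is a domain, then every projective $B$-module is finitely generated or free.
\end{enumerate}
\end{cor}
\begin{proof}
Realize $P$ as a pure submodule of $B^{(\infty)}$. By Lemma \ref{l:pure}, the quotient of $P$ at the maximal ideal $\ker\omega$ is $P(\omega) := \{\xi(\omega) \mid \xi \in P\}$. In the situation of (1), the closure of $P_C$ thus has infinite dimensional fibres and is unitarily isomorphic to $H_C$. Theorem \ref{t:main} gives $P_C \cong C^{(\infty)}$, and Theorem \ref{t:oka} gives $P \cong B^{(\infty)}$.

Suppose that $B$ is a domain and that $P$ is countably but not finitely generated. Then $P$ contains $n$ linearly independent vectors for every $n$. Indeed, an element of $I(P)$ fixing a finite maximal independent set would fix all of $P$, since $P$ is torsion free, and its columns would generate $P$. If $e \in I(P) \cap M_k(B)$ fixes $n$ independent vectors, then all minors of $1_k - e$ of size $k - n + 1$ vanish. Hence $\Fix(e(\omega)) \su P(\omega)$ has dimension at least $n$ for every $\omega$, and $P$ is free by (1).

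A projective module which is not countably generated is a direct sum of uncountably many non-zero countably generated modules. We group these into countably infinite families and apply the previous case to the sum of each family.
\end{proof}

\subsection{Example: Bounded holomorphic functions}
The algebra $H^\infty$ of bounded holomorphic functions on the unit disc is a domain. Its spectrum has covering dimension two by a theorem of Su\'arez, \cite{Sua94}, and its finitely generated projective modules are known to be free, see \cite{BrSa09}. Corollary \ref{c:bass} therefore shows that \emph{every projective $H^\infty$-module is free}. The same conclusion holds for the polydisc and ball algebras, and for every other Banach algebra which is a commutative domain with contractible finite dimensional spectrum.

\section{Absorption and connections}\label{s:app}
\emph{In this section $A$ is a $C^*$-algebra, not necessarily unital, and $\sA \su A$ is a $*$-subalgebra such that $\sA^+ \su A^+$ is smooth. We let $X$ be a countably generated Hilbert $C^*$-module over $A$.}

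\begin{proof}[Proof of Theorem \ref{t:abs}]
By Theorem \ref{t:main}, Lemma \ref{l:smooth} and Theorem \ref{t:proj}, there is a locally finite projection $p$ over $\sA^+$ such that $X$ is unitarily isomorphic to the closure of $p(\sA^+)^{(\infty)}$. The entries of $p$ are the inner products of its columns, so they lie in $\sA^+ \cap A = \sA$. For a finite sequence $v$ we have $\inn{v,v} = \inn{pv,pv} + \inn{v-pv,v-pv}$. Hence $p$ extends to an orthogonal projection on $H_{A^+}$, and $X \cong pH_{A^+} = pH_A$. Let $W$ be this isomorphism followed by the inclusion into $H_A$.
\end{proof}

Let $\zeta_k \in X$ correspond to the $k$th column of $p$. Then $\sX := \sum_k \zeta_k\sA$ corresponds to $p(\sA^+)^{(\infty)}$. It is thus dense in $X$ and projective over $\sA^+$, and its inner products lie in $\sA$. Each $\xi \in \sX$ equals the finite sum $\sum_k \zeta_k\inn{\zeta_k,\xi}$.

Consider any derivation $\delta : \sA \to \Omega^1$ into an $\sA$-bimodule. In the following statement the tensor product is algebraic, and $(\xi,\eta \ot \alpha) := \inn{\xi,\eta}\alpha$ for $\xi,\eta \in \sX$ and $\alpha \in \Omega^1$.

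\begin{cor}
The Gra\ss mann connection
\[
\nabla : \sX \to \sX \ot_{\sA} \Omega^1, \qquad \nabla(\xi) := \sum_k \zeta_k \ot \delta(\inn{\zeta_k,\xi})
\]
is given by finite sums and satisfies $\nabla(\xi a) = \nabla(\xi)a + \xi \ot \delta(a)$. If $\Omega^1$ is a $*$-bimodule and $\delta(a^*) = -\delta(a)^*$, then
\[
\delta(\inn{\xi,\eta}) = (\xi,\nabla\eta) - (\eta,\nabla\xi)^*.
\]
\end{cor}
\begin{proof}
Apply the Leibniz rule for $\delta$ to the products $\inn{\zeta_k,\xi}a$ and to the finite sum $\inn{\xi,\eta} = \sum_k \inn{\zeta_k,\xi}^*\inn{\zeta_k,\eta}$.
\end{proof}

\begin{remark}
Let $\sA = A_\delta$ be the full domain of a closed derivation $\delta$ as in \cite[Section 3]{Kaa17}, with its complete graph norm $\|\cdot\|_\delta$. Then $\sA^+$ is smooth, by Fourier inversion and the estimate $\|\delta(e^{ith})\| \leq |t| \, \|\delta(h)\|$ for selfadjoint matrices $h$. Let $E_{kk}$ be the diagonal matrix units. Each $pE_{kk}p$ is a finite matrix over $\sA$, so
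\[
K := \sum_k \varepsilon_k \, pE_{kk}p
\]
converges in $\|\cdot\|_\delta$ when the numbers $\varepsilon_k > 0$ decrease fast enough. Thus $K = pK = Kp$ is a positive differentiable compact operator. Its range is dense in $pH_A$, because $K = tt^*$ with $t = p \cdot \operatorname{diag}(\varepsilon_k^{1/2})$. The conclusions of the differentiable absorption theorem of \cite{Kaa17} therefore hold for every countably generated $X$.
\end{remark}

\subsection{Example: The half-line}
Let $A = C_0(\rr)$, $\sA = C_c^\infty(\rr)$ and $X = C_0\big((0,\infty)\big)$. Choose a real function $\zeta \in C_c^\infty\big((1/2,2)\big)$ such that the dilates $\zeta_k(t) := \zeta(2^kt)$, $k \in \zz$, satisfy $\sum_k \zeta_k^2 = 1$ on $(0,\infty)$. The projection $p = (\zeta_j\zeta_k)$ is then tridiagonal, the projective module is $\sX = C_c^\infty\big((0,\infty)\big)$, and the Gra\ss mann connection associated to $d/dt$ is again $d/dt$. The derivatives of the entries of $p$ are not uniformly bounded, and $i\,d/dt$ has no selfadjoint extension on the half-line. Local finiteness thus does not remove the obstruction to selfadjoint lifts which is discussed in \cite[Section 5]{Kaa17}.

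\subsection{Non-compact spaces}
The entries of a locally finite projection are bounded, and this lets us treat rings of unbounded functions. All functions below are complex valued.

\begin{cor}
Let $R = C(M)$ for a topological space $M$, or let $R = C^\infty(M)$ for a paracompact smooth manifold $M$. The isomorphism classes of countably generated projective $R$-modules are in bijection with the unitary isomorphism classes of countably generated Hilbert $C^*$-modules over $C_b(M)$.
\end{cor}
\begin{proof}
The bounded functions in $R$ form a smooth subalgebra $R_b$ of $C_b(M)$. Both $R$ and $R_b$ have square roots. If $v$ is a locally finite matrix over $R$ and $p = v^*v$ is a projection, then $\sum_j |v_{jk}|^2 = p_{kk} \leq 1$. Hence $R$ and $R_b$ have the same locally finite projections and the same equivalences between them. By Theorem \ref{t:proj} they have the same isomorphism classes of countably generated projective modules, and Theorem \ref{t:main} applies to $R_b$.
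\end{proof}

\subsection{Real rank zero}
A unital $C^*$-algebra of real rank zero is an exchange ring, \cite{AGOP98}, so its projective modules are direct sums of finitely generated ones by a theorem of Warfield, \cite{War72}. Our last result provides the converse, and extends both directions to smooth subalgebras.

\begin{cor}
Let $\sA$ be a smooth subalgebra of a unital $C^*$-algebra $A$. Every projective $\sA$-module is a direct sum of finitely generated modules if and only if $A$ has real rank zero.
\end{cor}
\begin{proof}
A countably generated pure submodule $P$ is finitely generated if and only if $\ov P \cong qA^k$ for a projection $q \in M_k(A)$. Indeed, if $P$ is finitely generated, then an element $e \in I(P)$ fixing $P$ is idempotent and $\ov P = eH_A$. Conversely, if $\ov P \cong qA^k$, then $P_A \cong qA^k$ by Proposition \ref{p:inj} for the algebra $A$. Some $e \in I(P)$ then fixes all of $P_A$, and its columns generate $P$.

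By Theorem \ref{t:main} and Kaplansky's theorem, the stated property of $\sA$ therefore holds if and only if every countably generated Hilbert $C^*$-module $X$ is an orthogonal sum of modules of the form $qA^k$. This means that $\sK(X)$ has an approximate unit which is an increasing sequence of projections. Up to isomorphism, the algebras $\sK(X)$ are the $\sigma$-unital hereditary subalgebras of $\sK(H_A)$. By \cite{BrPe91}, all of them have such approximate units if and only if $A$ has real rank zero.
\end{proof}

\end{document}
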